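# Regular boundary points and classical solutions for supercritical non-local Dirichlet problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic Dirichlet problem for $\mathscr L+b\cdot\nabla$ in a bounded Lipschitz domain. Here $\mathscr L$ is a stable-like operator of order $\alpha\in(0,1)$ whose kernel is only measurable in the jump variable, and $b\in C^\beta$ with $\alpha+\beta>1$. For every such drift we construct a classical solution and show that it is determined by its values on the outflow boundary. We characterize the regular boundary points by an integral test along the trajectories of $b$. This settles a problem of Zhang and Zhao. Their condition $\beta\ge 2(1-\alpha)$ is not needed for existence or uniqueness. For continuity at points where $b$ is tangent to the boundary, the sharp condition is $\alpha(1+\beta)\ge1$.

**Keywords:** Dirichlet problem, supercritical drift, regular boundary point, rough kernel, exit distribution.

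## 1. Introduction and main results

**1.1. Introduction.** Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and $\alpha\in(0,1)$. We consider
$$
\partial_tu=\mathscr Au+f\ \text{ in }\mathbb R_+\times D,\qquad u=0\ \text{ on }\mathbb R_+\times D^c,\qquad u(0)=\varphi\ \text{ in }D,\tag{1.1}
$$
where $\mathscr A=\mathscr L+b\cdot\nabla$ and
$$
\mathscr Lu(x)=\int_{\mathbb R^d}\big(u(x+z)-u(x)\big)J(x,z)\,dz,\qquad J(x,z)=\kappa(x,z)|z|^{-d-\alpha}.
$$
The coefficients are Borel, and for some $\beta\in(1-\alpha,1]$ and $\kappa_0\geq1$,
$$
\kappa_0^{-1}\le\kappa\le\kappa_0,\qquad |b|\le\kappa_0,\qquad |\kappa(x,z)-\kappa(x',z)|+|b(x)-b(x')|\le\kappa_0|x-x'|^\beta.\tag{H}
$$
Let $\vec n$ be the outward unit normal and $\sigma$ the surface measure on $\partial D$. Among the points where $\partial D$ has a tangent plane, let $\Gamma_>$, $\Gamma_=$, $\Gamma_<$ be the sets where $b\cdot\vec n$ is positive, zero, negative.

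Zhang and Zhao [ZZ] solved (1.1) in $C^2$-domains, assuming in addition that $\kappa$ is Hölder continuous in $z$. Their Theorem 1.5 treats the cases where one of the three sets is all of $\partial D$. Their Theorem 1.6 allows a general drift if $\beta\ge2(1-\alpha)$, which forces $\alpha\ge\frac12$. It gives a unique solution that vanishes continuously on $\Gamma_>\cup\Gamma_=$. They ask whether the condition on $\beta$ can be dropped.

A comparison of scales suggests the answer. In time $t$ the jumps displace the associated process by about $t^{1/\alpha}$. A trajectory of $b$ that starts tangentially from the boundary may enter $D$ to depth $t^{1+\beta}$. If $1+\beta<1/\alpha$, the jumps should be too weak to bring the process back.

Problems with a dominating drift have also been studied through viscosity solutions with generalized boundary conditions, by Topp [T], Barles and Topp [BT], and Han, Song and Wang [HSW]. In the whole space, heat kernel estimates for supercritical stable-driven equations are given in [KK, MZ], and Li and Zhao [LZ] recently obtained Schauder estimates for singular stable measures. Wiener criteria without drift are proved in [Bj, KLL]. For rough kernels, Serra [S] showed that bounded exterior data can destroy interior Schauder estimates. Ros-Oton and Valdinoci [RV] recovered such estimates for stable operators with zero exterior data and no drift. To our knowledge, the question of [ZZ] has remained open.

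This paper makes three contributions.

1. We prove classical solvability in the whole range $\alpha+\beta>1$, for arbitrary drifts, in Lipschitz domains, and with no regularity of $\kappa$ in $z$.
2. We prove uniqueness with a boundary condition only on $\Gamma_>$, as in Fichera's theory of degenerate equations [F].
3. We give a necessary and sufficient test for regularity of a boundary point, and deduce the sharp threshold $\alpha(1+\beta)\ge1$.

**1.2. Statement of main results.** Write $d_x=\operatorname{dist}(x,D^c)$. For $0<\gamma\notin\mathbb N$, let $\mathcal C^{(\theta)}_\gamma(D)$ be the space of bounded functions that vanish off $D$ and have finite norm
$$
\|\psi\|^{(\theta)}_{\gamma;D}=\sup_{x\in D}d_x^\theta|\psi(x)|+\sup_{x,y\in D}(d_x\wedge d_y)^{\gamma+\theta}\frac{|\nabla^{[\gamma]}\psi(x)-\nabla^{[\gamma]}\psi(y)|}{|x-y|^{\gamma-[\gamma]}}.
$$

**Definition 1.1.** A *classical solution* of (1.1) is a function $u$, bounded on each $[0,T]\times\mathbb R^d$ and zero on $\mathbb R_+\times D^c$, such that $u$ and $\nabla u$ are continuous on $\mathbb R_+\times D$ and
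$$
u(t,x)=\varphi(x)+\int_0^t(\mathscr Au+f)(s,x)\,ds\qquad(t\ge0,\ x\in D).
$$

Let $(X,\mathbb P_x)$ be the Markov process generated by $\mathscr A$, and $\tau=\inf\{t\ge0:X_t\notin D\}$. Set
$$
u(t,x)=\mathbb E_x\big[\varphi(X_t);t<\tau\big]+\mathbb E_x\int_0^{t\wedge\tau}f(t-s,X_s)\,ds.\tag{1.2}
$$
Clearly
$$
|u(t,x)|\le\big(\|\varphi\|_\infty/t+\|f\|_{L^\infty([0,t]\times D)}\big)\,\mathbb E_x\tau.\tag{1.3}
$$
The boundary condition at a point $z_0\in\partial D$ is
$$
\lim_{(s,x)\to(t,z_0)}u(s,x)=0\quad\text{for every }t>0.\tag{1.4}
$$

**Theorem 1.2.** *Assume* (H). *Let $\gamma\in(1-\alpha,\beta]$ with $\gamma<1$, let $\varphi\in\mathcal C^{(0)}_\gamma(D)\cap C^{\alpha+\gamma}_{loc}(D)$, and let $f$ be Borel with $\sup_{t\le T}\|f(t)\|^{(0)}_{\gamma;D}<\infty$ for all $T$.*

1. *The function (1.2) is a classical solution. It belongs to $L^\infty_{loc}(\mathbb R_+;C^{\alpha+\gamma}_{loc}(D))$ and satisfies (1.4) at every point of $\Gamma_>$.*
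2. *It is the only classical solution satisfying (1.4) at $\sigma$-almost every point of $\Gamma_>$.*
3. *For each $x\in D$, the restriction to $\partial D$ of the law of $X_\tau$ under $\mathbb P_x$ is absolutely continuous with respect to $(b\cdot\vec n)_+\,\sigma$.*

Call $z_0\in\partial D$ *regular* if $\mathbb E_x\tau\to0$ as $x\to z_0$. By (1.3), condition (1.4) then holds for all data. An *integral curve* is any solution of $\dot\xi=b(\xi)$. It need not be determined by $\xi_0$.

**Theorem 1.3.** *Assume* (H). *Let $z_0\in\partial D$ and let $\xi$ be any integral curve with $\xi_0=z_0$. Then $z_0$ is regular if and only if*
$$
\int_0^T\Big(\min_{t\le s\le T}d_{\xi_s}\Big)^{-\alpha}dt=\infty\quad\text{for every }T>0.\tag{1.5}
$$
*If (1.5) fails, the function (1.2) with $\varphi=0$ and $f=1$ satisfies $\limsup_{x\to z_0}u(t,x)>0$ for every $t>0$.*

In particular, regularity does not depend on $\kappa$. The next result answers the question of [ZZ].

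**Theorem 1.4.** *Assume* (H), *and let $u$ be the solution in Theorem 1.2.*

1. *Every point of $\Gamma_>$ is regular, and no point of $\Gamma_<$ is regular.*
2. *If $\partial D$ is $C^{1,\beta}$ and $\alpha(1+\beta)\ge1$, then every point of $\Gamma_=$ is regular. Moreover, for some $\theta,c>0$,*
$$
|u(t,x)|\le c\big(\|\varphi\|_\infty/t+\|f\|_{L^\infty([0,t]\times D)}\big)\operatorname{dist}(x,\Gamma_>\cup\Gamma_=)^\theta .
$$
3. *If $\alpha(1+\beta)<1$ and $d\ge2$, there is a drift satisfying* (H) *such that, for the unit ball and the data $\varphi=0$, $f=1$, no classical solution satisfies (1.4) on all of $\Gamma_>\cup\Gamma_=$.*

**Remark 1.5.** The threshold reads $\beta\ge(1-\alpha)/\alpha$. For $\alpha>\frac12$ this is strictly weaker than $\beta\ge2(1-\alpha)$. For $\alpha<\frac12$ the continuity statement of [ZZ, Theorem 1.6] fails even for smooth drifts. In $C^2$-domains, the linear decay near $\Gamma_>$ follows from (1.3) and [ZZ, Lemma 7.2]. We do not determine the best $\theta$ in part 2.

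Regularity of $\kappa$ in $z$ can also be removed from the subcritical and critical theory. Theorem 1.3 of [ZZ] is the following statement under the extra assumption that $\gamma\le\theta$ or $\kappa$ is $\gamma$-Hölder in $z$.

**Theorem 1.6.** *Let $D$ be a bounded $C^2$-domain, $\alpha\in(0,2)$ and $\beta\in(0,1)$. Assume the inequalities in* (H), *with $b=0$ if $\alpha<1$. For $\alpha\ge1$, let $\mathscr L$ be compensated as in* [ZZ], *with $\int_{r<|z|<R}z\kappa(x,z)dz=0$ for all $r<R$ if $\alpha=1$.*

*There is $\theta_0\in(0,\alpha/2)$ with the following property. If $\theta\in(0,\theta_0]$, $\gamma\in(0,\beta]$, $\alpha+\gamma\notin\mathbb N$, $\varphi\in\mathcal C^{(-\theta)}_{\alpha+\gamma}(D)$ and $f\in L^\infty_{loc}(\mathbb R_+;\mathcal C^{(\alpha-\theta)}_\gamma(D))$, then (1.1) has a unique solution in $L^\infty_{loc}(\mathbb R_+;\mathcal C^{(-\theta)}_{\alpha+\gamma}(D))$, and it is given by (1.2).*

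**1.3. Example.** Let $d\ge2$ and $D=B_1$. Let $b$ be a smooth cutoff of a field that equals
$$
(-x_2,x_1,0,\dots,0)-\operatorname{sgn}(x_2)|x_2|^\beta x\qquad\text{on }B_2.
$$
Then $z_0=(1,0,\dots,0)\in\Gamma_=$. For small $t$, an integral curve from $z_0$ is $\xi_t=\lambda_t(\cos t,\sin t,0,\dots,0)$, where $\dot\lambda_t=-\lambda_t^{1+\beta}\sin^\beta t$ and $\lambda_0=1$. Hence $d_{\xi_t}\asymp t^{1+\beta}$. By Theorem 1.3, $z_0$ is regular exactly when $\alpha(1+\beta)\ge1$. For $\beta=1$ the field is polynomial on $B_2$.

**1.4. Plan and notation.** Section 2 contains estimates for the process. Theorems 1.3 and 1.4 are proved in Section 3, except for the last part of Theorem 1.4. Section 4 treats the exit distribution and uniqueness. Section 5 proves a one-sided Hölder estimate, which yields existence in Section 6. Theorem 1.6 is proved in Section 7.

We write $\bar d_x=\operatorname{dist}(x,\partial D)$, $P_tg(x)=\mathbb E_xg(X_t)$, and $L^\infty_T(\mathbb B)=L^\infty([0,T];\mathbb B)$. Constants $c$ may change from line to line. Since (H) persists when $\beta$ is lowered, we assume $\beta<1$ in all proofs except that of Theorem 1.4.

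## 2. Preliminaries

### 2.1. The process and the domain

We use two results of [ZZ] on the whole space.

The first is Theorem 3.5 together with Remark 3.6(ii) there. For $\gamma\in(1-\alpha,\beta]$, the problem $\partial_tv=\mathscr Av+g$, $v(0)=v_0$, has a solution with
$$
\|v\|_{L^\infty_T(C^{\alpha+\gamma})}\le c_T\big(\|v_0\|_{C^{\alpha+\gamma}}+\|g\|_{L^\infty_T(C^\gamma)}\big).\tag{2.1}
$$
The second is Remark 5.1 there: the martingale problem for $\mathscr A$ is well posed, and so defines a strong Markov process $X$.

By Itô's formula, a solution in $L^\infty_T(C^{\alpha+\gamma})$ equals $P_tv_0+\int_0^tP_{t-s}g(s)ds$, so it is unique. If $g$ is continuous, interpolation shows that $v$ is $C^1$ in $(t,x)$.

By the equivalence of martingale problems and stochastic equations [K], we may write, on an enlarged space,
$$
X_t=x+\int_0^tb(X_s)\,ds+\int_0^t\!\!\int z\,\mathbf 1_{\{v\le\kappa(X_{s-},z)\}}\,\mathcal N(ds,dz,dv).\tag{2.2}
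$$
Here $\mathcal N$ is a Poisson measure on $(0,\infty)\times\mathbb R^d\times(0,\kappa_0)$ with intensity $\nu=ds\,|z|^{-d-\alpha}dz\,dv$. The process $S_t=\int_0^t\int|z|\,d\mathcal N$ is an $\alpha$-stable subordinator, and
$$
\mathbb P(S_t>r)\le ctr^{-\alpha}.\tag{2.3}
$$
Every atom with $v<\kappa_0^{-1}$ is a jump of $X$. By considering such jumps of size greater than $\operatorname{diam}D$, we get $\sup_x\mathbb E_x\tau<\infty$.

**Lemma 2.1.** *For every integral curve $\xi$,*
$$
\sup_{s\le t}|X_s-\xi_s|\le2|X_0-\xi_0|+2S_t+ct^{1/(1-\beta)}.
$$

*Proof.* The left side $M$ satisfies $M\le|X_0-\xi_0|+S_t+\kappa_0tM^\beta$. So either $M\le2(|X_0-\xi_0|+S_t)$ or $M^{1-\beta}\le2\kappa_0t$. ∎

Note that $1/(1-\beta)>1/\alpha$.

For a unit vector $e$, let $\mathcal K(e,\delta)=\{h:|h-re|\le\delta r\text{ for some }r\in(0,\delta]\}$. Since $D$ is Lipschitz, there is $\delta_0\in(0,\frac12]$ such that every $y\in\mathbb R^d$ admits a unit vector $e_y$ with
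$$
\big(D\cap B_{\delta_0}(y)\big)+\mathcal K(e_y,\delta_0)\subset D.\tag{2.4}
$$
Suppose $d_y\le r\le\delta_0/6$. Choose $y'\notin D$ with $|y'-y|\le r$, and put $\zeta=y'-y-3re_{y'}$. Then (2.4) at $y'$ gives
$$
2r\le|\zeta|\le4r,\qquad B_{3\delta_0r}(y+\zeta)\subset D^c.\tag{2.5}
$$
Also $|B_R(x)\cap\{\bar d<\varepsilon\}|\le c\varepsilon R^{d-1}$. Hence, for $s\in(0,1)$,
$$
\int_{B_R(x)}\bar d_y^{\,-s}\,dy\le c_sR^{d-s}.\tag{2.6}
$$

### 2.2. A bound on the transition density

In the next proof we freeze the coefficients along an integral curve, as in [KK, MZ]. We also truncate the jumps at a time-dependent level, as in [KKS].

**Lemma 2.2.** *For $t>0$, the law of $X_t$ under $\mathbb P_x$ has a bounded density. Moreover, $\|P_tg\|_{L^1}\le c_T\|g\|_{L^1}$ for $t\le T$.*

*Proof.* Let $\mu_0$ be a finite measure and $\mu_t=\mu_0P_t$. For $\varepsilon^\alpha\le\frac12$ put
$$
\mathcal M(t)=\varepsilon^{-d}\sup_y\mu_t(B_\varepsilon(y)).
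$$
This is a bounded function of $t$. We claim that for some $\iota>0$, whenever $0<\Theta=t-t_0\le\frac12$,
$$
\mathcal M(t)\le c\min\big\{\mathcal M(t_0),\,\mu_0(\mathbb R^d)\Theta^{-d/\alpha}\big\}+c\,\Theta^\iota\,\overline{\mathcal M},\qquad\overline{\mathcal M}:=\sup_{[t_0,t]}\mathcal M,\tag{2.7}
$$
with $c$ independent of $\varepsilon$ and $\mu_0$.

Assume (2.7) for the moment. With $\mu_0=\mathbf 1_{B_R}dx$ and $t_0=0$, absorption gives $\mathcal M(t)\le c$ for $t\le t_*$, where $t_*$ is small. With $\mu_0=\delta_x$ and $t_0=t/2$, it gives $\sup_{t\le t_*}t^{d/\alpha}\mathcal M(t)\le c$. Letting $\varepsilon\to0$ and $R\to\infty$ proves the lemma for $t\le t_*$. The semigroup property does the rest.

To prove (2.7), fix $y$ and $\omega\in((1-\alpha)/\beta,1)$. For $s\in[0,\Theta]$, let
$$
\dot\vartheta_s=-b(\vartheta_s),\quad\vartheta_0=y,\qquad\varrho_s=(s+\varepsilon^\alpha)^{1/\alpha}\le1,\qquad\ell_s=\varrho_s^\omega\ge\varrho_s.
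$$
Let $Y_s$ be the sum of the jumps up to time $s$ of a Poisson measure with intensity $J(\vartheta_s,z)\mathbf 1_{|z|\le\ell_s}dz\,ds$. Then $\mathbb E|Y_s|\le cs\ell_s^{1-\alpha}\le c\ell_s$.

Split off the jumps of intensity $\kappa_0^{-1}|z|^{-d-\alpha}\mathbf 1_{|z|\le(s/2)^{1/\alpha}}$ during $[s/2,s]$. This gives an independent decomposition
$$
Y_s=(s/2)^{1/\alpha}U+Y'_s,\qquad\mathbb E|Y_s'|\le c\ell_s.
$$
The variable $U$ has a fixed Schwartz density $q$, whose Fourier transform is $\exp\big(-\kappa_0^{-1}\int_{|z|\le1}(1-\cos k\cdot z)|z|^{-d-\alpha}dz\big)$.

Take a smooth $F$ with $\mathbf 1_{B_\varepsilon}\le\varepsilon^dF\le\mathbf 1_{B_{2\varepsilon}}$ and $|\nabla F|\le c\varepsilon^{-d-1}$. Put $\phi(s,x)=\mathbb EF(x-\vartheta_s+Y_s)$. Then
$$
\partial_s\phi(x)=b(\vartheta_s)\cdot\nabla\phi(x)+\int_{|z|\le\ell_s}\big(\phi(x+z)-\phi(x)\big)J(\vartheta_s,z)\,dz.
$$
By (H) and $\phi\ge0$,
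$$
\begin{aligned}
(\mathscr A-\partial_s)\phi(x)\le{}&c|x-\vartheta_s|^\beta\Big(|\nabla\phi(x)|+\int_{|z|\le\ell_s}\int_0^1\frac{|\nabla\phi(x+\lambda z)|}{|z|^{d+\alpha-1}}\,d\lambda\,dz\Big)\\
&+\kappa_0\int_{|z|>\ell_s}\frac{\phi(x+z)}{|z|^{d+\alpha}}\,dz.
\end{aligned}\tag{2.8}
$$
We integrate this against $\mu=\mu_{t-s}$. The last term contributes at most $c\overline{\mathcal M}\ell_s^{-\alpha}$.

If $G$ is supported in $B_{2\varepsilon}$, then for every $w$,
$$
\int|x-\vartheta_s|^\beta|G(x-\vartheta_s+w)|\,\mu(dx)\le c\overline{\mathcal M}\varepsilon^d\|G\|_\infty(\varepsilon+|w|)^\beta.
$$
In $\nabla\phi$, put the derivative on $F$ if $s\le\varepsilon^\alpha$, and on $q$ otherwise. In both cases we obtain, for $|v|\le\ell_s$,
$$
\int|x-\vartheta_s|^\beta|\nabla\phi(s,x+v)|\,\mu(dx)\le c\overline{\mathcal M}\ell_s^\beta/\varrho_s.
$$
So the $\mu$-integral of (2.8) is at most $c\overline{\mathcal M}(s^{(\omega\beta-1)/\alpha}+s^{-\omega})$. Both exponents exceed $-1$. Dynkin's formula now gives
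$$
\varepsilon^{-d}\mu_t(B_\varepsilon(y))\le\int\phi(0,\cdot)\,d\mu_t\le\int\phi(\Theta,\cdot)\,d\mu_{t_0}+c\,\Theta^\iota\,\overline{\mathcal M}.
$$
The last integral is at most $c\mathcal M(t_0)$. Also $\phi(\Theta,\cdot)\le c\Theta^{-d/\alpha}$, because $q$ is bounded. This proves (2.7). ∎

**Lemma 2.3.** *Let $\tau_n=\inf\{t:d_{X_t}\le1/n\}$. Almost surely, $\inf_{s\le t}d_{X_s}>0$ for all $t<\tau$. Moreover, $\tau_n\uparrow\tau$ and $X_{\tau_n}\to X_\tau$.*

*Proof.* By Lemma 2.2, $X$ spends no time in $\partial D$. By the compensation formula, it almost surely has no jump with $X_{s-}\in\partial D$. Hence $X_{s-}\in D$ for $0<s<\tau$. This gives the first claim and $\tau_n\uparrow\tau$. If $\tau_n<\tau$ for all $n$, then $X_{\tau_n}\to X_{\tau-}\in\partial D$, and so $X_\tau=X_{\tau-}$. ∎

## 3. Regular boundary points: Proof of Theorems 1.3 and 1.4

The argument is a version, for a moving obstacle, of Khintchine's test for stable processes (see [Be, Chapter VIII]). We first show how a single jump forces an exit.

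Let $\xi$ be an integral curve, and suppose $0\le s\le r^\alpha$ and $d_{\xi_s}\le r\le\delta_0/6$. Take $\zeta$ from (2.5) for $y=\xi_s$, and set
$$
Q=(0,s]\times B_{\delta_0r}(\zeta)\times(0,\kappa_0^{-1}).
$$
Then $\nu(Q)\asymp sr^{-\alpha}$, and $r\le|z|\le5r$ on $Q$. Call an atom of $\mathcal N$ in $Q$ *effective* if all the other atoms together contribute at most $\delta_0r/2$ to $S_s$. There is at most one effective atom. By Mecke's formula [LP, Theorem 4.1], the expected numbers of effective and ineffective atoms are
$$
\nu(Q)\,\mathbb P(S_s\le\delta_0r/2)\quad\text{and}\quad\nu(Q)\,\mathbb P(S_s>\delta_0r/2).\tag{3.1}
$$

**Lemma 3.1.** *There is $r_0>0$ with the following property. If $r\le r_0$, $|X_0-\xi_0|\le\delta_0r/2$, and $Q$ contains an effective atom, then $X_s\notin D$.*

*Proof.* We have $S_s\le6r$, so Lemma 2.1 gives $|X-\xi|\le cr$ on $[0,s]$. By (2.2),
$$
|X_s-\xi_s-\zeta|\le\tfrac12\delta_0r+\delta_0r+\tfrac12\delta_0r+cr^{\alpha+\beta}.
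$$
This is less than $3\delta_0r$ for small $r$, since $\alpha+\beta>1$. Now use (2.5). ∎

*Proof of Theorem 1.3.* Write $m_T(t)=\min_{t\le s\le T}d_{\xi_s}$. This function is nondecreasing in $t$.

(i) Assume (1.5). Fix $\varepsilon\in(0,1)$, and put
$$
r_k=2^{-k},\qquad s_k=\max\{s\in[0,\varepsilon r_k^\alpha]:d_{\xi_s}\le r_k\}.
$$
We claim that $\sum_ks_kr_k^{-\alpha}=\infty$.

Otherwise $s_k<\varepsilon r_{k+1}^\alpha$ for all $k\ge k_0$, for some $k_0$. Then $d_{\xi_s}>r_j$ on $[\varepsilon r_{j+1}^\alpha,\varepsilon r_j^\alpha]$ for all $j\ge k_0$. With $T=\varepsilon r_{k_0}^\alpha$, it follows that $d_{\xi_s}>r_k$ on $(s_k,T]$ for every $k\ge k_0$. So $\{m_T\le r_k\}\subset[0,s_k]$, and
$$
\int_0^Tm_T^{-\alpha}\,dt\le Tr_{k_0}^{-\alpha}+\sum_{k\ge k_0}s_kr_{k+1}^{-\alpha}<\infty.
$$
This contradicts (1.5), and the claim follows.

Let $Q_k$ be the set associated with $(s_k,r_k)$. Given $t>0$, choose a finite set $I$ of indices with $r_k\le r_0\wedge t^{1/\alpha}$ such that
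$$
\Lambda:=\sum_{k\in I}\nu(Q_k)\ge1/\varepsilon.
$$
Let $Z=\sum_{k\in I}\mathcal N(Q_k)$. No point lies in more than three of the $Q_k$, so $\mathbb EZ=\Lambda$ and $\operatorname{Var}Z\le3\Lambda$.

Let $Z'$ be the sum over $k\in I$ of the numbers of ineffective atoms of $Q_k$. By (3.1) and (2.3), $\mathbb EZ'\le c\varepsilon\Lambda$. If $x$ is close enough to $z_0$, Lemma 3.1 applies to every $k\in I$. Hence
$$
\mathbb P_x(\tau>t)\le\mathbb P(Z=Z')\le\mathbb P(Z\le\Lambda/2)+\mathbb P(Z'\ge\Lambda/2)\le c\varepsilon.
$$
So $\mathbb P_x(\tau>t)\to0$ as $x\to z_0$. Since $\mathbb E_x\tau\le t+\mathbb P_x(\tau>t)\sup_y\mathbb E_y\tau$, the point $z_0$ is regular.

(ii) Suppose that $\int_0^Tm^{-\alpha}dt<\infty$ for some $T$, where $m=m_T$. Then $m>0$ on $(0,T]$, and $s\,m(s)^{-\alpha}\to0$ as $s\to0$. For small $t\le T/2$, the term $cs^{1/(1-\beta)}$ of Lemma 2.1 is therefore at most $m(s)/2$ on $(0,t]$.

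Start the process at $x=\xi_\varepsilon\in D$ with $0<\varepsilon\le T/2$, and compare it with $\xi_{\varepsilon+\cdot}$. We have $d_{\xi_{\varepsilon+s}}\ge m(s)$ for $s\le t$. So $\tau>t$ whenever $S_s<m(s)/4$ for all $s\in(0,t]$. By (2.3),
$$
\mathbb P_{\xi_\varepsilon}(\tau\le t)\le\sum_{j\ge0}\mathbb P\big(S_{2^{-j}t}\ge\tfrac14m(2^{-j-1}t)\big)\le c\int_0^tm(s)^{-\alpha}ds.
$$
For small $t$ this is at most $\frac12$, uniformly in $\varepsilon$. Hence $\limsup_{x\to z_0}\mathbb E_x(t\wedge\tau)>0$ for every $t>0$. ∎

**Lemma 3.2.** *Let $\xi$ be an integral curve from $z_0$ with $d_{\xi_t}\le At^{1/\alpha}$ for $t\le1$. Then $\mathbb E_x\tau\le c|x-z_0|^\theta$, where $c,\theta>0$ depend on $z_0$ and $\xi$ only through $A$.*

*Proof.* Define
$$
H(r)=\sup\{\mathbb E_x\tau:|x-\xi_s|\le r\text{ for some }s\le r^\alpha\}.
$$
Take such a pair $(x,s)$, with $r\le r_1$ and $r_1$ small. Apply Lemma 3.1 to the curve $\xi_{s+\cdot}$, the time $r^\alpha$ and the radius $(2^{1/\alpha}A+2/\delta_0)r$. By (3.1) and $\mathbb P(S_1\le1)>0$, we get $\mathbb P_x(X_{r^\alpha}\notin D)\ge p$ for a constant $p>0$.

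For large $L$ and $j\ge1$, Lemma 2.1 and (2.3) give
$$
\mathbb P_x\big(|X_{r^\alpha}-\xi_{s+r^\alpha}|>L^jr\big)\le cL^{-j\alpha}.
$$
By the Markov property at time $r^\alpha$,
$$
H(r)\le r^\alpha+(1-p)H(Lr)+c\sum_{j\ge1}L^{-j\alpha}H(L^{j+1}r),\qquad r\le r_1.
$$
Choose $L$ large, and then $\theta\in(0,\alpha)$ small, so that
$$
q:=(1-p)L^\theta+c\sum_{j\ge1}L^{(j+1)\theta-j\alpha}<1.
$$
The finite number $B_\varepsilon=\sup_{r>0}H(r)(r+\varepsilon)^{-\theta}$ then satisfies $B_\varepsilon\le\max\{r_1^{-\theta}\sup H,\,1+qB_\varepsilon\}$. So $B_\varepsilon$ is bounded uniformly in $\varepsilon$, and the lemma follows. ∎

*Proof of Theorem 1.4, parts 1 and 2.* An integral curve from $z_0$ satisfies $\xi_t=z_0+tb(z_0)+O(t^{1+\beta})$. For small $t$, this gives $d_{\xi_t}=0$ if $z_0\in\Gamma_>$, and $d_{\xi_t}\ge ct$ if $z_0\in\Gamma_<$. Part 1 follows from Theorem 1.3.

If $\partial D$ is $C^{1,\beta}$, then $d_y\le\big((z_0-y)\cdot\vec n(z_0)\big)_++c|y-z_0|^{1+\beta}$. Hence $d_{\xi_t}\le ct^{1+\beta}$ for $t\le1$, uniformly in $z_0\in\Gamma_>\cup\Gamma_=$. When $\alpha(1+\beta)\ge1$, Lemma 3.2 and (1.3) give part 2. ∎

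## 4. Exit distribution and uniqueness

*Proof of Theorem 1.2, part 3.* Work in a chart $O$ in which $D=\{\rho>0\}$, where $\rho(x)=x_1-\psi(x_2,\dots,x_d)$ and $\psi$ is Lipschitz. For $0\le\eta\in C_c^\infty(O)$ put
$$
F_\varepsilon=\eta\,(1-|\rho|/\varepsilon)_+.
$$
Then $\|F_\varepsilon\|_{L^1}=O(\varepsilon)$ and $\|\nabla F_\varepsilon\|_{L^1}=O(1)$. Therefore
$$
\|\mathscr LF_\varepsilon\|_{L^1}\le c\int(\varepsilon\wedge|z|)|z|^{-d-\alpha}dz=O(\varepsilon^{1-\alpha}).
$$
Since $b$ and $\eta$ are continuous and $\nabla\rho=-|\nabla\rho|\,\vec n$,
$$
\int_D(b\cdot\nabla F_\varepsilon)_+\,dx\le O(\varepsilon)+\frac1\varepsilon\int_{\{0<\rho<\varepsilon\}}\eta\,(-b\cdot\nabla\rho)_+\,dx\longrightarrow\int_{\partial D}\eta\,(b\cdot\vec n)_+\,d\sigma.
$$

By Lemma 2.2, the measure $\int_D\mathbb E_x\int_0^{T\wedge\tau}\mathbf 1_{\{X_s\in\cdot\}}ds\,dx$ has a density bounded by $c_T\mathbf 1_D$. So Dynkin's formula, integrated over $x\in D$, extends to $F_\varepsilon$ by mollification. It gives
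$$
\int_D\mathbb E_xF_\varepsilon(X_{T\wedge\tau})\,dx\le\|F_\varepsilon\|_{L^1}+c_T\int_D(\mathscr AF_\varepsilon)_+\,dx.
$$
We have $F_\varepsilon=\eta$ on $\partial D$. Letting $\varepsilon\to0$,
$$
\int_D\mathbb E_x\big[\eta(X_\tau);X_\tau\in\partial D,\ \tau\le T\big]dx\le c_T\int_{\partial D}\eta\,(b\cdot\vec n)_+\,d\sigma,
$$
with $c_T$ independent of $\eta$.

Let $E\subset\partial D$ be a Borel null set for $(b\cdot\vec n)_+\sigma$. The last inequality shows that $\mathbb P_y(X_\tau\in E)=0$ for almost every $y\in D$. Since $X_t$ has a density, for every $x\in D$,
$$
\mathbb P_x(X_\tau\in E)=\lim_{t\downarrow0}\mathbb E_x\big[\mathbb P_{X_t}(X_\tau\in E);t<\tau\big]=0.\qquad∎
$$

*Proof of uniqueness in Theorem 1.2.* Let $v$ be the difference of two classical solutions satisfying (1.4) almost everywhere on $\Gamma_>$. Since $|\partial D|=0$, the function $\partial_tv=\mathscr Av$ is continuous on $\mathbb R_+\times D$. Also $v(0)=0$. Itô's formula for finite variation processes gives
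$$
v(t,x)=\mathbb E_x\big[v(t-\tau_n,X_{\tau_n});\tau_n\le t\big].
$$
By Lemma 2.3, the integrand vanishes for large $n$ if $\tau>t$ or $X_\tau\notin\bar D$. The event $\{\tau=t,\ X_\tau\in\partial D\}$ is null by Lemma 2.2.

On $\{\tau<t,\ X_\tau\in\partial D\}$, part 3 shows that $X_\tau$ is almost surely a point at which $v$ satisfies (1.4). So the integrand tends to zero there too. Bounded convergence gives $v=0$. ∎

## 5. A one-sided Hölder estimate

The solution may be discontinuous across $\partial D$, and the rough kernel transmits its increments into the interior. As in [RV], we control these increments on average. Put
$$
[\![v]\!]=\sup_{y\in\mathbb R^d,\,h\ne0}|h|^{-\gamma}\int_{B_1(y)}|v(x+h)-v(x)|\,dx.
$$
Covering $\mathbb R^d$ by unit balls, we get for $\ell\le1$
$$
\int_{|z|>\ell}|v(x+z+h)-v(x+z)|\frac{dz}{|z|^{d+\alpha}}\le c\ell^{-d-\alpha}[\![v]\!]\,|h|^\gamma.\tag{5.1}
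$$

We shall bound $[\![u]\!]$ through a one-sided pointwise estimate in directions pointing into $D$. Its proof doubles the variables in the manner of Ishii and Lions [IL]. Identity (5.4) below is an analytic form of the refined basic coupling of Luo and Wang [LW], in which a displacement $h$ is replaced by $0$ or $2h$. That coupling preserves directions, which is what a one-sided estimate requires.

**Lemma 5.1.** *Let $\delta\in(0,\frac12]$, $x_0\in\mathbb R^d$ and $|e|=1$. Let $u$ and $W$ be bounded $C^1$-functions on $[0,T]\times\mathbb R^d$ with bounded spatial gradients. Assume*
$$
0\le u\le M,\qquad W\ge0,\qquad V\ge0,\qquad\partial_tu=\mathscr Au-Vu+f.
$$
*Suppose that, whenever $t\le T$, $|x-x_0|<\delta$, $0<r\le\delta$ and $|h-re|\le\delta r$,*
$$
\begin{gathered}
V(x+h)\le V(x),\qquad u(0,x)-u(0,x+h)\le r^\gamma W(0,x),\\
f(t,x)-f(t,x+h)\le r^\gamma(\partial_tW-\mathscr AW)(t,x).
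\end{gathered}\tag{5.2}
$$
*Put $N=\sup_{t\le T}[\![u(t)]\!]$. Then, for all $\eta>0$, $r>0$ and $t\le T$,*
$$
u(t,x_0)-u(t,x_0+re)\le r^\gamma\big(c_\eta M+\eta N+W(t,x_0)\big),
$$
*where $c_\eta$ depends only on $\eta,\delta,d,\alpha,\beta,\gamma,\kappa_0$.*

*Proof.* Normalize $M=1$, and let $K=c_\eta+\eta N$ with $c_\eta\ge\delta^{-\gamma}$ to be chosen. Fix $p\ge2$ with $p(\alpha+\beta-1)\ge1$ and $(p-\alpha)\alpha\ge2(d+\alpha)$. Define
$$
w(t,x,h)=u(t,x)-u(t,x+h),\qquad\Psi(x,v)=\delta^{-p}\big(|x-x_0|^2+|v-e|^2\big)^{p/2},
$$
$$
m=\sup_{t\le T,\ x,h\in\mathbb R^d,\ r>0}\Big\{w(t,x,h)-r^\gamma\big(K+W(t,x)\big)-\Psi(x,h/r)\Big\}.
$$
It suffices to prove $m\le0$. Suppose that $m>0$.

Where the expression in braces exceeds $m/2$, we have $\Psi<1$, $r\le c_\eta^{-1/\gamma}\le\delta$, $|h|\le2r$ and $m/2\le2r\|\nabla u\|_\infty$. So the supremum is attained at some $(t,x,h,r)$ to which (5.2) applies. In particular $t>0$. We fix this point, omit $t$ from the notation, and write $y=x+h$ and $a=\Psi(x,h/r)^{1/p}<1$. The constants below do not depend on $K$.

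*(i) The local terms.* At the maximum,
$$
\partial_tw\ge r^\gamma\partial_tW,\qquad\nabla u(x)-\nabla u(y)=r^\gamma\nabla W(x)+\nabla_x\Psi,\qquad\nabla u(y)=-r^{-1}\nabla_v\Psi.
$$
Since $|\nabla\Psi|\le ca^{p-1}$ and $|b(x)-b(y)|\le cr^\beta$,
$$
b(x)\cdot\nabla u(x)-b(y)\cdot\nabla u(y)\le r^\gamma b(x)\cdot\nabla W(x)+ca^{p-1}r^{\beta-1}.
$$
Also $V(y)u(y)\le V(x)u(x)$, because $V(y)\le V(x)$ and $0\le u(y)<u(x)$. Subtracting the equations at $x$ and $y$ and using (5.2), we get
$$
I:=\mathscr Lu(x)-\mathscr Lu(y)-r^\gamma\mathscr LW(x)\ge-ca^{p-1}r^{\beta-1}.\tag{5.3}
$$

*(ii) Splitting the jumps.* Put $E=m+Kr^\gamma+a^p$ and
$$
G(x',h')=w(x',h')-r^\gamma W(x')-E.
$$
Then $G(x,h)=0$, and for all $x',h'$,
$$
G(x',h')\le\Psi(x',h'/r)-a^p,\qquad G(x',h')\le w(x',h')\le1.
$$
Write $J_x=J(x,z)$, $J_y=J(y,z)$ and $J_*=J_x\wedge J_y$. A direct expansion gives
$$
I=\int G(x+z,h)J_*\,dz+\int G(x+z,h-z)(J_x-J_y)_+\,dz+\int G(x,h+z)(J_y-J_x)_+\,dz.
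$$
In the last two integrals, $G\le c\min\{|z|/r,1\}$ and $|J_x-J_y|\le cr^\beta|z|^{-d-\alpha}$. So they contribute at most $cr^{\beta-\alpha}$.

*(iii) The gain.* Let $k(z)=c_0r^{-d-\alpha}e^{-\varepsilon|z|/r}$ and $k^+(z)=k(z+h)$. Then $k^+\le e^{2\varepsilon}k$. Since $\gamma<1$, we can fix $\varepsilon>0$ with $(2^\gamma-1)k^+\le k$. We then fix $c_0>0$ so that $k+k^+\le J_*$. Both $k$ and $k^+$ have integral $\lambda r^{-\alpha}$, where $\lambda>0$ is a constant.

From $w(x',2h)=w(x',h)+w(x'+h,h)$ and a change of variables,
$$
\int w(x+z,h)(k+k^+)\,dz=\int w(x+z,2h)\,k^+\,dz.\tag{5.4}
$$
Comparing the maximum with the point $(t,x+z,2h,2r)$ gives
$$
w(x+z,2h)\le m+2^\gamma r^\gamma\big(K+W(x+z)\big)+\Psi(x+z,h/r).
$$
We also have
$$
\Psi(x+z,h/r)-a^p\le c\big(a^{p-1}|z|+|z|^p\big).\tag{5.5}
$$
Insert these three relations into $\int G(x+z,h)(k+k^+)dz$. The terms containing $W$ add up to
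$$
r^\gamma\int W(x+z)\big[(2^\gamma-1)k^+-k\big]dz\le0.
$$
What remains is
$$
\int G(x+z,h)(k+k^+)\,dz\le-\lambda r^{-\alpha}\big[m+(2-2^\gamma)Kr^\gamma+a^p\big]+cr^{1-\alpha}.
$$

*(iv) The remaining jumps.* The kernel $J_*-k-k^+$ lies between $0$ and $\kappa_0|z|^{-d-\alpha}$. Let $\ell=r^{\alpha/(2d+2\alpha)}$, so that $\ell^{p-\alpha}\le r$. Use (5.5) for $|z|\le\ell$. Use $G\le|w|$ and (5.1) for $|z|>\ell$. This gives
$$
\int G(x+z,h)(J_*-k-k^+)\,dz\le c\big(a^{p-1}+r+Nr^{\gamma-\alpha/2}\big).
$$

*(v) Conclusion.* Combine (ii)–(iv) with (5.3) and multiply by $r^\alpha$:
$$
\lambda\big[(2-2^\gamma)Kr^\gamma+a^p\big]\le c\big(a^{p-1}r^{\alpha+\beta-1}+r^\beta+Nr^{\gamma+\alpha/2}\big).
$$
By Young's inequality and the choice of $p$, the first term on the right is at most $\lambda a^p+cr$. Since $\gamma\le\beta$ and $r\le c_\eta^{-1/\gamma}$, we obtain
$$
c_\eta+\eta N=K\le c\big(1+Nc_\eta^{-\alpha/(2\gamma)}\big).
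$$
This is false when $c_\eta$ is large enough. ∎

## 6. Existence: Proof of Theorem 1.2

Fix $T>0$. By linearity, after adding constant multiples of $\mathbf 1_D$, we may assume $\varphi,f\ge0$. Constants in this section may depend on $T$ and the data, but not on $n$.

*(i) Penalization.* Choose smooth $\chi_n:\mathbb R^d\to[0,1]$ with $\chi_n=0$ where $d_x\le1/n$, $\chi_n=1$ where $d_x\ge2/n$, and $|\nabla\chi_n|\le cn$. Extend $f$ by zero to negative times, and put
$$
\varphi_n=\chi_n\varphi,\qquad f_n(t)=n\int_{t-1/n}^t\chi_nf(s)\,ds,\qquad V_n(x)=n^2(1-nd_x)_+.
$$
The problem
$$
\partial_tu_n=\mathscr Au_n-V_nu_n+f_n\quad\text{in }[0,T]\times\mathbb R^d,\qquad u_n(0)=\varphi_n,
$$
has a $C^1$-solution in $L^\infty_T(C^{\alpha+\gamma})$. Indeed, (2.1) and interpolation show that, for $v_0=0$, the map $g\mapsto v$ has norm $O(t^{\alpha/(\alpha+\gamma)})$ on $L^\infty_t(C^\gamma)$. So Picard iteration applies on consecutive short intervals.

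With $\mathcal E^n_s=\exp\big(-\int_0^sV_n(X_{s'})ds'\big)$, Itô's formula gives
$$
u_n(t,x)=\mathbb E_x\big[\mathcal E^n_t\varphi_n(X_t)\big]+\mathbb E_x\int_0^t\mathcal E^n_sf_n(t-s,X_s)\,ds.
$$
Thus $0\le u_n\le M$, with $M$ independent of $n$.

We show that $u_n\to u$ pointwise.

- On $\{s<\tau\}$, Lemma 2.3 gives $\mathcal E_s^n=1$ for large $n$.
- On $\{s=\tau\}$, both $\varphi_n$ and $f_n$ vanish at $X_s$.
- On $\{s>\tau\}$, $\mathcal E^n_s\to0$ in probability. Indeed, by (2.3), outside an event of probability $O(n^{\alpha-1})$, the process stays within $1/(2n)$ of $X_\tau$ during $[\tau,\tau+1/(4\kappa_0n)]$. On this interval $V_n(X)\ge n^2/2$.

Finally, $f_n(t,\cdot)\to f(t,\cdot)$ on $D$ for almost every $t$. Hence $u_n(t,x)\to u(t,x)$ for all $(t,x)$, where $u$ is given by (1.2).

*(ii) The averaged estimate.* We prove that $N_n=\sup_{t\le T}[\![u_n(t)]\!]$ is bounded. Each $N_n$ is finite, because $u_n$ is bounded and Lipschitz.

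First, for all $x$ and $h$,
$$
|\varphi_n(x+h)-\varphi_n(x)|+|f_n(t,x+h)-f_n(t,x)|\le c|h|^\gamma(\bar d_x+1/n)^{-\gamma}.\tag{6.1}
$$
This is trivial if $|h|\ge(\bar d_x+1/n)/4$. For smaller $h$ there are two cases. If $d_x\le1/(2n)$, the left side vanishes. Otherwise $|h|\le3d_x/4$, and we use the weighted norms of the data together with $|\nabla\chi_n|\le c/d_x$.

Let $g_n$ be the mollification of $(\bar d_x+1/n)^{-\gamma}$ at scale $1/(2n)$. The two functions are comparable, uniformly in $n$. For a large constant $A$, set
$$
W_n(t)=A\Big(P_tg_n+\int_0^tP_sg_n\,ds\Big).
$$
Then $\partial_tW_n-\mathscr AW_n=W_n(0)=Ag_n$. By (6.1), the last two conditions in (5.2) hold. Moreover, $g_n\le c+c\,\bar d^{\,-\gamma}\mathbf 1_{\{\bar d<1\}}$. So (2.6) and Lemma 2.2 give
$$
\sup_{n,\ t\le T,\ y}\int_{B_1(y)}W_n(t,x)\,dx<\infty.\tag{6.2}
$$

Next we check the condition on $V_n$. Let $\delta=\delta_0/8$, $n\ge1/\delta$ and $y\in\mathbb R^d$. Take $x\in B_{3\delta}(y)$ and $h\in\mathcal K(e_y,\delta_0)$. If $d_{x+h}\ge1/n$, then $V_n(x+h)=0$. Otherwise let $x'$ be a point of $D^c$ nearest to $x+h$. Then $x'-h\in B_{4\delta}(y)$, so $x'-h\notin D$ by (2.4). Hence $d_x\le d_{x+h}$. In both cases $V_n(x+h)\le V_n(x)$.

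Thus Lemma 5.1 applies to every $x_0\in B_{2\delta}(y)$ and every unit vector $e$ with $|e-e_y|\le\delta$. Let $h$ be a positive multiple of such an $e$. Let $B\subset B_{2\delta}(y)$ be a ball of radius $\delta$, and put $w=u_n(t,\cdot)-u_n(t,\cdot+h)$. Since
$$
\Big|\int_Bw\Big|\le M\,|B\triangle(B+h)|\le c|h|^\gamma,
$$
the lemma and (6.2) give
$$
\int_B|w|=2\int_Bw_+-\int_Bw\le c\,(1+c_\eta M+\eta N_n)|h|^\gamma,\tag{6.3}
$$
with $c$ independent of $\eta$.

For an arbitrary $h$ with $|h|\le\delta$, put $h_2=4|h|e_y/\delta$ and $h_1=h+h_2$. Both are admissible in (6.3), and
$$
u_n(x)-u_n(x+h)=[u_n(x)-u_n(x+h_1)]-[u_n(x+h)-u_n(x+h+h_2)].
$$
So (6.3) holds for $B=B_\delta(y)$ and all $|h|\le\delta$. For $|h|>\delta$ it follows from $0\le u_n\le M$. A covering argument gives $N_n\le c(1+c_\eta M+\eta N_n)$. Choosing $\eta$ small, we conclude that $\sup_{n\ge1/\delta}N_n<\infty$.

*(iii) Interior Hölder estimate.* Let $U\Subset D$. For large $n$, $V_n$ vanishes on a fixed neighbourhood of $U$, and $\varphi_n$ and $f_n$ are uniformly $C^\gamma$ there. Hence Lemma 5.1 applies to all $x_0\in U$ and all directions $e$, with $\delta$ small and $W=A'(1+t)$ for a large constant $A'$. By (ii), $u_n$ is bounded in $L^\infty_T(C^\gamma(U))$ for large $n$.

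*(iv) Interior Schauder estimate.* Let $\chi\in C_c^\infty(D)$ and $\Delta_z(x)=\chi(x+z)-\chi(x)$. For large $n$ we have $\chi V_n=0$, and so
$$
\partial_t(\chi u_n)=\mathscr A(\chi u_n)+\chi f_n-u_n\,b\cdot\nabla\chi-H_n,\qquad H_n(x)=\int\Delta_z(x)u_n(x+z)J(x,z)\,dz.
$$
By (iii), $\chi f_n-u_nb\cdot\nabla\chi$ is bounded in $L^\infty_T(C^\gamma)$.

The function $x\mapsto\Delta_z(x)J(x,z)$ has $C^\gamma$-norm at most $c(|z|\wedge1)|z|^{-d-\alpha}$. Therefore $|H_n|\le c$ and
$$
|H_n(x+h)-H_n(x)|\le c|h|^\gamma+c\int|\Delta_z(x)|\,|u_n(x+z+h)-u_n(x+z)|\frac{dz}{|z|^{d+\alpha}}.
$$
Let $\ell=\frac14\big(1\wedge\operatorname{dist}(\operatorname{supp}\chi,D^c)\big)$ and $|h|\le\ell$. If $|z|\le\ell$ and $\Delta_z(x)\ne0$, then $x+z$ and $x+z+h$ lie within $2\ell$ of $\operatorname{supp}\chi$, and we use (iii). For $|z|>\ell$ we use (5.1) and (ii).

Hence $H_n$ is bounded in $L^\infty_T(C^\gamma)$. By (2.1) and uniqueness in the whole space, $\chi u_n$ is bounded in $L^\infty_T(C^{\alpha+\gamma})$.

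*(v) Passage to the limit.* By (i) and (iv), $u\in L^\infty_T(C^{\alpha+\gamma}_{loc}(D))$. Since $\alpha+\gamma>1$, for each $x\in D$ we have $\mathscr Au_n(t,x)\to\mathscr Au(t,x)$, boundedly in $t$. So $u$ satisfies the integral equation in Definition 1.1. In particular $u$ is Lipschitz in $t$, locally uniformly in $D$, and $\nabla u$ is continuous by interpolation.

Condition (1.4) on $\Gamma_>$ follows from (1.3) and part 1 of Theorem 1.4. Together with Section 4, this proves Theorem 1.2. ∎

*Proof of Theorem 1.4, part 3.* Take the drift of Section 1.3. By Theorem 1.2, a classical solution satisfying (1.4) on $\Gamma_>$ equals $\mathbb E_x(t\wedge\tau)$. By Theorem 1.3, this function violates (1.4) at the point $z_0\in\Gamma_=$. ∎

## 7. Subcritical and critical cases: Proof of Theorem 1.6

Only the case $\theta<\gamma$ is new. In the proof of [ZZ, Theorem 1.3], the extra assumption enters only through Lemma 4.3 of that paper. That lemma bounds the far part of $\mathscr Lu$ by $[u]_{\theta;D}$. It is used in two places:

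- in Theorem 4.4 there, where the bound is then dominated by $\|u\|^{(-\theta)}_{\alpha+\gamma;D}$;
- in Theorem 4.5 there, where it is dominated by $\varepsilon\|u\|^{(-\theta)}_{\alpha+\gamma;D}+c_\varepsilon\sup_D d_x^{-\theta}|u|$.

By the weighted interpolation inequality, $\|u\|^{(-\theta)}_{\gamma;D}$ obeys both of these bounds. So it suffices to prove the following replacement, which uses the averaging idea of [RV].

**Lemma 7.1.** *Let $0<\theta<\gamma\le\beta<1$ and $\theta<\alpha$. Let $x_0\in D$ and $R=d_{x_0}/8$. Let $0\le\psi\le1$ vanish on $B_{2R}(x_0)$, with $|\nabla\psi|\le c/R$. Then*
$$
\big\|\big(\mathscr L(\psi u)\big)(x_0+R\,\cdot)\big\|_{C^\gamma(B_1)}\le cR^{\theta-\alpha}\|u\|^{(-\theta)}_{\gamma;D}.
$$
*The same holds with the radii $1<2$ replaced by any other fixed pair.*

*Proof.* Normalize $\|u\|^{(-\theta)}_{\gamma;D}=1$. Then $|u(y)|\le d_y^\theta$. Considering $|h|\le\bar d_y/2$ and $|h|>\bar d_y/2$ separately, we get
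$$
|u(y+h)-u(y)|\le c|h|^\gamma\bar d_y^{\,\theta-\gamma}.
$$
For $x\in B_R(x_0)$, the function $\psi u$ vanishes on $B_R(x)$. So the compensating term disappears, and
$$
\mathscr L(\psi u)(x)=\int_{|z|>R}(\psi u)(x+z)J(x,z)\,dz.
$$
Here $|u(x+z)|\le c|z|^\theta$, so $|\mathscr L(\psi u)(x)|\le cR^{\theta-\alpha}$. If also $x+h\in B_R(x_0)$, then
$$
|\mathscr L(\psi u)(x+h)-\mathscr L(\psi u)(x)|\le c|h|^\gamma\int_{|z|>R}\big(\bar d_{x+z}^{\,\theta-\gamma}+R^{-\gamma}|z|^\theta\big)\frac{dz}{|z|^{d+\alpha}}.
$$
Applying (2.6) on dyadic annuli bounds the last integral by $cR^{\theta-\alpha-\gamma}$. Rescaling gives the lemma, and with it Theorem 1.6. ∎
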